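\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{P\'olya-type bounds for Steklov eigenvalues of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We bound every Steklov eigenvalue of a convex domain in $\R^{N+1}$ in terms of its Weyl asymptotic value, with no geometric remainder. For all convex domains in all dimensions, the counting function is at least a universal fraction of the Weyl term. Hence the best constant in the Weyl-type bound is asymptotic to the Weyl constant as $N\to\infty$. For large $N$ we prove the exact P\'olya inequality for the whole spectrum of every convex domain in which a ball of relative radius $N^{-1/5}$ rolls freely. Convexity alone does not suffice: the inequality fails for flat boxes in every dimension. The main tools are a dimension-free estimate for a Gaussian integral over the boundary and a lower bound for counting functions derived from commutator sum rules.

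\section{Introduction.}
Let $\Omega\subset\R^{N+1}$ be a bounded Lipschitz domain with boundary $\Sigma$ and outward unit normal $\nu$. The Steklov problem
\[
\begin{cases}
\Delta u=0 & \text{in }\Omega,\\
\partial_\nu u=\sigma u & \text{on }\Sigma
\end{cases}
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$. Let $B_N$ be the volume of the unit ball of $\R^N$, let $L_N=(2\pi)^{-N}B_N$, and put
\[
\cN(\sigma)=\#\{j\ge0:\sigma_j<\sigma\},\qquad
W(\sigma)=L_N|\Sigma|\sigma^N,\qquad
w_j=2\pi\Big(\frac{j}{B_N|\Sigma|}\Big)^{1/N}.
\]
Weyl's law states that $\sigma_j/w_j\to1$ (see \cite{Roz} for Lipschitz domains). The strongest upper bound proportional to $w_j$ that one can hope for is therefore
\begin{equation}\label{polya}
\sigma_j\le w_j\qquad\text{for all }j\ge1,
\end{equation}
or equivalently $\cN\ge W$. We call \eqref{polya} P\'olya's inequality, after P\'olya's conjecture for the Neumann Laplacian (see \cite{FLPS,Ji,TW} for recent work on that conjecture).

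For simply connected planar domains, Hersch, Payne and Schiffer \cite{HPS} proved that $\sigma_j\le2w_j$. In higher dimensions, Provenzano and Stubbe \cite{PS} compared $\sigma_j$ with the Laplacian eigenvalues of $\Sigma$. For $C^2$ domains with connected boundary they obtained
\begin{equation}\label{ps}
\sigma_j\le C_Nw_j+a_\Omega ,
\end{equation}
where $a_\Omega$ depends on the curvature and the rolling radius. Their constant $C_N$ comes from Buser's inequality, and they point out that it exceeds the value $1$ suggested by Weyl's law. Whether $a_\Omega$ can be removed is Open Problem 5 in \cite{GP}. Provenzano \cite{P} has recently shown that for general domains it cannot. For convex domains the sharp bound on $\sigma_1$ is known \cite{BFNT}. For higher eigenvalues, the method of disjointly supported test functions \cite{CEG,P} gives constants much larger than the Weyl constant.

Our first result extends the Hersch--Payne--Schiffer bound $\cN\ge W/2$ to convex domains in all dimensions, with a constant independent of the dimension.

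\begin{theorem}\label{A}
There is an absolute constant $C_*$ such that, for every $N\ge1$ and every bounded convex domain $\Omega\subset\R^{N+1}$, we have $\cN(\sigma)\ge W(\sigma)/C_*$ for all $\sigma>0$. Equivalently,
\[
\sigma_j\le C_*^{1/N}\,w_j\qquad\text{for all }j\ge1 .
\]
\end{theorem}

For convex domains, then, \eqref{ps} holds with $a_\Omega=0$ and $C_N=1+O(1/N)$. In no dimension can one take $C_N=1$ for all convex domains (Theorem \ref{box}). Our main result is that in high dimensions the exact inequality holds once the domain is rounded at a small scale.

We say that a ball of radius $r$ \emph{rolls freely} in $\Omega$ if $\Omega=\{x:\operatorname{dist}(x,K)<r\}$ for a compact convex set $K$. Then $\Sigma$ is of class $C^{1,1}$ and its principal curvatures $\kappa_i$ lie in $[0,1/r]$. We write $H=\kappa_1+\dots+\kappa_N$ and $\bar H=|\Sigma|^{-1}\int_\Sigma H$. We denote by $R_\Omega$ the radius of the sphere of area $|\Sigma|$.

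\begin{theorem}\label{B}
There is $N_0$ with the following property. Let $N\ge N_0$, and let $\Omega\subset\R^{N+1}$ be a bounded convex domain in which a ball of radius $r$ rolls freely. If
\begin{equation}\label{hyp}
r\bar H\ge N^{4/5},
\end{equation}
and in particular if $r\ge N^{-1/5}R_\Omega$, then $\sigma_j<w_j$ for all $j\ge1$.
\end{theorem}

The second condition implies the first by Minkowski's inequality $\bar H\ge N/R_\Omega$. No symmetry and no positive lower bound on the curvatures are required. We are not aware of an earlier proof of \eqref{polya} for a domain whose spectrum cannot be computed by separation of variables. Without any rounding, we prove \eqref{polya} for the first $(N/(6\log N))^N$ eigenvalues of every convex domain when $N$ is large (Corollary \ref{first}). We do not determine $N_0$ or the best $C_*$, and Theorem \ref{B} says nothing about low dimensions.

The proof of Theorem \ref{A} uses plane waves as test functions, following Kr\"oger \cite{K}. We count them by comparing a trace with a Hilbert--Schmidt norm, as Ji \cite{Ji} does for the Neumann problem. The additional ingredient is a dimension-free estimate for the boundary measure. For Theorem \ref{B} we use the fact that mean curvature lowers the large Steklov eigenvalues by an amount of order $\bar H$. This gain must be compared with the remainder in Weyl's law on $\Sigma$, which has the same order in $j$. We therefore need a remainder estimate of H\"ormander's order \cite{Ho} with explicit dependence on the dimension and the curvature. We derive one (Theorem \ref{weyl}) from the trace identity of Harrell and Stubbe \cite{HS}.

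In Section \ref{s2} we collect two estimates for convex domains, which are used in Section \ref{s3} to prove Theorem \ref{A}. Section \ref{s4} contains the remainder estimate, and Section \ref{s5} the proof of Theorem \ref{B}. Examples and the counterexample are in Section \ref{s6}. Throughout, $n=N+1$. The letters $c,C$ denote positive \emph{absolute} constants, which may change from line to line. Except in Section \ref{s6}, the constants in $O(\cdot)$ are absolute too.

\section{Gaussian integrals and the distance from the boundary}\label{s2}

In this section $\Omega\subset\R^n$ is a bounded convex domain and $dS$ is the surface measure of $\Sigma$. We refer to \cite{Sch} for standard facts on convex bodies. Let $\gamma_s(x)=(2\pi s^2)^{-n/2}e^{-|x|^2/2s^2}$. For a finite measure $\mu$ with Fourier transform $\hat\mu(v)=\int e^{iv\cdot x}d\mu$, set
\[
E_s(\mu)=\iint\gamma_s(x-y)\,d\mu(x)d\mu(y)
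=(2\pi)^{-n}\int|\hat\mu(v)|^2e^{-s^2|v|^2/2}\,dv .
\]
This quantity is convex in $\mu$ and decreasing in $s$.

The Gaussian perimeter of a convex set can be of order $n^{1/4}$ \cite{Naz}. The next lemma shows that the dependence on $n$ disappears when the centre of the Gaussian is averaged over the boundary. Its first step is Nazarov's argument from \cite{Naz}.

\begin{lemma}\label{gauss}
For all $s>0$ we have $E_s(dS)\le5|\Sigma|/s$.
\end{lemma}

\begin{proof}
Surface measures converge weakly under Hausdorff convergence of convex bodies, so we may assume that $\Omega$ is a polytope. For $x,y\in\Sigma$ let $b=(y-x)\cdot\nu(y)\ge0$. The outer prisms over the facets are disjoint, so
\[
1\ge\int_\Sigma\gamma_s(y-x)\int_0^\infty e^{-tb/s^2-t^2/2s^2}dt\,dS(y)
\ge s^2\int_\Sigma\frac{\gamma_s(y-x)}{s+b}\,dS(y).
\]
Here we used the bound $\int_0^\infty e^{-at-t^2/2}dt\ge1/(1+a)$ for $a\ge0$.

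Next let $\Psi(s)=\int_\Sigma\int_\Omega\gamma_s(y-x)\,dy\,dS(x)$, so that $0\le\Psi\le|\Sigma|$. Since $\partial_s\gamma_s=s\Delta\gamma_s$, the divergence theorem gives
\[
-s\Psi'(s)=\int_\Sigma\int_\Sigma b\,\gamma_s(y-x)\,dS(y)dS(x).
\]
Integrating against $ds/s$, we find $t\in[s/e,s]$ for which the right-hand side, with $t$ in place of $s$, is at most $|\Sigma|$. By the Cauchy--Schwarz inequality,
\[
E_t(dS)^2\le\iint\frac{\gamma_t}{t+b}\iint(t+b)\gamma_t\le\frac{|\Sigma|}{t^2}\big(tE_t(dS)+|\Sigma|\big).
\]
Hence $tE_t(dS)\le\frac{1+\sqrt5}2|\Sigma|$. The lemma follows because $E_s\le E_t$.
\end{proof}

Let $d(x)=\operatorname{dist}(x,\Sigma)$ for $x\in\Omega$, and define
\[
M(\sigma)=\int_\Omega e^{-2\sigma d}\,dx,\qquad
Q_\sigma(u)=\int_\Omega|\nabla u|^2dx-\sigma\int_\Sigma|u|^2dS .
\]
By the min-max principle, $\cN(\sigma)$ is the largest dimension of a subspace of $H^1(\Omega)$ on which $Q_\sigma$ is negative definite. Let $\Sigma_t$ be the boundary of the convex set $\{d>t\}$, with surface measure $dS_t$. Since $|\Sigma_t|\le|\Sigma|$, the coarea formula gives $M(\sigma)\le|\Sigma|/(2\sigma)$.

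\begin{lemma}\label{ground}
Let $d\mu=e^{-2d}1_\Omega\,dx$. Then $E_s(\mu)\le5M(1)/(2s)$, and for smooth $f$
\[
Q_1(e^{-d}f)\le\int(|\nabla f|^2-|f|^2)\,d\mu .
\]
\end{lemma}

\begin{proof}
The measure $\mu$ is the average of the measures $\frac12dS_t$ with respect to the probability measure $2e^{-2t}dt$. The first claim follows from Lemma \ref{gauss} and the convexity of $E_s$.

The signed distance extends $d$ to a concave $1$-Lipschitz function on $\R^n$. Mollifying it and integrating by parts, we get $-\int_\Omega\nabla d\cdot\nabla|u|^2\le\int_\Sigma|u|^2$ for Lipschitz $u$. Thus $Q_1(u)\le\int_\Omega(|\nabla u+u\nabla d|^2-|u|^2)$. Taking $u=e^{-d}f$ gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

We prove two lower bounds. The first is useful when $M(\sigma)$ is comparable to its maximal value, the second when it is smaller.

\begin{lemma}\label{two}
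For every bounded convex domain and every $\sigma>0$,
\begin{align}
\cN(\sigma)&\ge c\,\frac{\sigma M(\sigma)}{|\Sigma|}\,W(\sigma),\label{two1}\\
\cN(\sigma)&\ge \frac{c}{N^{2}}\Big(\frac{|\Sigma|}{\sigma M(\sigma)}-1\Big)^{N/2}W(\sigma).\label{two2}
\end{align}
\end{lemma}

\begin{proof}
By scaling we take $\sigma=1$, and we write $M=M(1)$. Stirling's formula gives $\sqrt n\,L_n\ge cL_N$.

For $a\in L^2(\{|\xi|<1\})$ put $f(x)=\int a(\xi)e^{i\xi\cdot x}d\xi$. Define the self-adjoint operator $X$ by
\[
\langle Xa,a\rangle=\int(|f|^2-|\nabla f|^2)\,d\mu .
\]
It is of trace class, because the maps $a\mapsto f$ and $a\mapsto\nabla f$ into $L^2(\mu)$ are Hilbert--Schmidt. Its kernel is $(1-\xi\cdot\eta)\hat\mu(\eta-\xi)$, so $\Tr X=2B_nM/(n+2)$. By Lemma \ref{ground}, $X$ has at most $\cN(1)$ positive eigenvalues. Therefore
\[
(\Tr X)^2\le\cN(1)\|X\|_{HS}^2 .
\]
To estimate the norm, write $\xi=\zeta-v/2$, $\eta=\zeta+v/2$ and $q=|v|^2/4$. If $|\xi|,|\eta|<1$, then $|\zeta|^2<1-q$. Moreover $1-\xi\cdot\eta=(1-q-|\zeta|^2)+2q$. For $q<1$ it follows that
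\[
\int_{|\zeta|^2<1-q}(1-\xi\cdot\eta)^2d\zeta
\le2B_n(1-q)^{n/2}\Big(\frac8{n^2}+4q^2\Big)\le\frac{CB_n}{n^2}\,e^{-n|v|^2/16}.
\]
Lemma \ref{ground} with $s^2=n/8$ now gives $\|X\|_{HS}^2\le C(2\pi)^nB_nn^{-5/2}M$. Hence $\cN(1)\ge c\sqrt n\,L_nM$, which proves \eqref{two1}.

For \eqref{two2}, let $k^2=|\Sigma|/M-1\ge1$ and $e_\xi(x)=e^{i\xi\cdot x}$. Let $P$ be the orthogonal projection in $L^2(\Sigma)$ onto the traces of the eigenfunctions with $\sigma_j<1$. Harmonic extension minimizes energy, so the eigenfunction expansion of $e_\xi$ gives
\[
\|Pe_\xi\|^2\ge-Q_1(e^{-d}e_\xi)=M(k^2-|\xi|^2).
\]
Let $T=\int_{|\xi|<k}\langle\cdot,e_\xi\rangle e_\xi\,d\xi$ on $L^2(\Sigma)$. Integrating over $|\xi|<k$ and using $Mk^2\ge|\Sigma|/2$, we obtain
\[
\frac{B_nk^n|\Sigma|}{n+2}\le\Tr(PT)\le\cN(1)^{1/2}\|T\|_{HS}.
\]
The same change of variables and Lemma \ref{gauss} give
\[
\|T\|_{HS}^2\le B_nk^n\int|\widehat{dS}(v)|^2e^{-n|v|^2/8k^2}dv\le\frac{10(2\pi)^nB_nk^{n+1}|\Sigma|}{\sqrt n}.
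\]
Thus $\cN(1)\ge cn^{-2}\sqrt n\,L_n|\Sigma|k^N$, which proves \eqref{two2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\sigma M(\sigma)\ge|\Sigma|/4$, we use \eqref{two1}. Otherwise \eqref{two2} gives $\cN(\sigma)\ge cN^{-2}3^{N/2}W(\sigma)\ge cW(\sigma)$. The eigenvalue bound follows from $\cN(\sigma_j)\le j$.
\end{proof}

\begin{corollary}\label{first}
For all sufficiently large $N$, every bounded convex domain in $\R^{N+1}$ satisfies $\sigma_j<w_j$ for $1\le j\le(N/(6\log N))^N$.
\end{corollary}

\begin{proof}
The Brunn--Minkowski inequality for surface area gives $|\Sigma_t|\le|\Sigma|(1-t/R_\Omega)_+^N$. Hence $M(\sigma)\le|\Sigma|/(2\sigma+N/R_\Omega)$, and \eqref{two2} becomes
\[
\cN(\sigma)\ge\frac c{N^2}\Big(1+\frac N{\sigma R_\Omega}\Big)^{N/2}W(\sigma).
\]
Since $W(\sigma)=2(\sigma R_\Omega)^N/N!$, the indices in question satisfy $w_jR_\Omega\le N^2/(6\log N)$. For large $N$ it follows that $\cN(w_j)>W(w_j)=j$, that is, $\sigma_j<w_j$.
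\end{proof}

\section{Sum rules and counting functions on hypersurfaces}\label{s4}

Let $\Gamma\subset\R^{N+1}$ be a smooth closed hypersurface with unit normal $\nu$, shape operator $A=d\nu$ and $H=\Tr A$. Let $\rho$ be a smooth function on $\Gamma$ with $1\le\rho\le2$. In this section gradients and Laplacians are those of $\Gamma$, and integrals and $L^2$ norms refer to $dS$. We consider
\[
-\Delta u_j=\lambda_j\rho\,u_j,\qquad\int\rho\,u_ju_k=\delta_{jk},\qquad \omega_j=\sqrt{\lambda_j},
\]
with real eigenfunctions, and we write $\cN_{\Gamma,\rho}(\omega)=\#\{j\ge0:\omega_j<\omega\}$.

\begin{theorem}\label{weyl}
There is an absolute constant $C_1\ge1$ with the following property. Suppose that $\beta>0$ and $\omega\ge C_1N\beta$, and that on $\Gamma$
\[
\|A\|_{op}\le\beta,\qquad|\nabla\rho|\le\beta,\qquad|\nabla H|\le\beta\omega .
\]
Then
\[
\cN_{\Gamma,\rho}(\omega)\ge L_N\,\omega^N\exp\Big[-CN\Big(\frac\beta\omega+\frac{N^2\beta^2}{\omega^2}\Big)\Big]\int_\Gamma\rho^{N/2-1}.
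\]
\end{theorem}

By scaling we assume $\beta=1$ for the rest of the section, so that $|H|\le N\le\omega$. Put $q=1/\rho$ and
\[
m_j=\int u_j^2\in[\tfrac12,1],\qquad
p_{jk}=\int\Big(\nabla u_j-\frac12H\nu\,u_j\Big)u_k\in\R^n .
\]
We first state the trace identity of \cite{HS} in the form we need.

\begin{lemma}\label{sum}
We have $p_{jk}=-p_{kj}$, and $p_{jk}=0$ if $\lambda_j=\lambda_k$. For all $z>0$ and all $j$,
\begin{gather}
N\sum_{\lambda_j<z}m_j=4\sum_{\lambda_j<z\le\lambda_k}\frac{|p_{jk}|^2}{\lambda_k-\lambda_j},\label{sr}\\
\lambda_jm_j-\omega_j\le\sum_k|p_{jk}|^2\le\lambda_j+N^2.\label{kin}
\end{gather}
\end{lemma}

\begin{proof}
Let $x$ be the position vector and $x_{jk}=\int\rho\,x\,u_ju_k$. Since $\Delta x=-H\nu$, integrating $\Delta(xu_j)$ against $u_k$ gives $2p_{jk}=(\lambda_j-\lambda_k)x_{jk}$. Since $|\nabla x|^2=N$,
\[
\sum_k(\lambda_k-\lambda_j)|x_{jk}|^2=\int|\nabla(xu_j)|^2-\lambda_j\int\rho|xu_j|^2=Nm_j .
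\]
Sum this over $\lambda_j<z$. The terms with $\lambda_k<z$ cancel in pairs, and \eqref{sr} remains.

Parseval's identity gives $\sum_k|p_{jk}|^2=\int q(|\nabla u_j|^2+\frac14H^2u_j^2)$. Testing the eigenvalue equation with $qu_j$ gives $\int q|\nabla u_j|^2=\lambda_jm_j-\int u_j\nabla u_j\cdot\nabla q$. As $|\nabla q|\le1$ and $\|\nabla u_j\|=\omega_j$, we obtain \eqref{kin}.
\end{proof}

The next lemma says that the weights $|p_{jk}|^2$ are concentrated on pairs with $|\omega_k-\omega_j|=O(1)$, uniformly in the dimension.

\begin{lemma}\label{jump}
If $\omega_j\ge\omega$ and $0<\ell\le\omega_j/N$, then
\[
\sum_k|p_{jk}|^2\min\Big\{1,\frac{(\omega_k-\omega_j)^2}{\ell^2}\Big\}\le\frac{C\lambda_j}{\ell^2}.
\]
\end{lemma}

\begin{proof}
Write $u=u_j$ and $y_k=\int u_k\nabla u$. Parseval's identity gives $\sum_k|p_{jk}-y_k|^2\le N^2\le\lambda_j/\ell^2$. So it suffices to prove
\begin{equation}\label{yk}
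\sum_k(\omega_k-\omega_j)^2|y_k|^2\le C\lambda_j .
\end{equation}

For a tangent field $Z$ and a smooth function $v$ we have the Rellich identity
\[
\int\big[\nabla(Zu)\cdot\nabla v+\nabla u\cdot\nabla(Zv)\big]
=\int\big[\nabla_{\nabla v}Z\cdot\nabla u+\nabla_{\nabla u}Z\cdot\nabla v-(\dv Z)\nabla u\cdot\nabla v\big].
\]
Fix $e\in\R^n$, and let $e^\top$ be its tangential part. Then $\nabla e^\top=-(e\cdot\nu)A$ and $D:=\dv e^\top=-He\cdot\nu$. For $Z=qe^\top$ and $v=u_k$, the left-hand side equals $(\lambda_k-\lambda_j)\,e\cdot y_k-\lambda_j\int Duv$. After moving the last integral to the right, the terms containing $D$ add up to
\[
-\int qD\,(\nabla u\cdot\nabla v-\lambda_j\rho uv)=-\int qD\dv(v\nabla u)=\int v\,\nabla u\cdot\nabla(qD).
\]
Now let $\mathbf v=\sum_ka_ku_k$ be a finite sum with $a_k\in\R^n$. Summing over the coordinate vectors $e$, we obtain
\begin{multline}\label{bil}
\sum_k(\lambda_k-\lambda_j)\,y_k\cdot a_k=\int\Big[\nabla u\cdot\partial_{\nabla q}\mathbf v-\nabla q\cdot\partial_{\nabla u}\mathbf v-2q\,\nu\cdot\partial_{A\nabla u}\mathbf v\\
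+(\nabla u\cdot\nabla q)\dv_\Gamma\mathbf v-\mathbf v\cdot\partial_{\nabla u}(qH\nu)\Big].
\end{multline}
Here $\partial$ denotes componentwise differentiation, and $\dv_\Gamma\mathbf v=\dv\mathbf v^\top+H\,\mathbf v\cdot\nu$.

The first three terms of the integrand are bounded by $C|\nabla u||\nabla\mathbf v|$. The last is bounded by $(2N+\omega)|\nabla u||\mathbf v|$. For the fourth we use the identity
\[
\int(\dv Z)^2=\int\big[\Tr\big((\nabla Z)^2\big)+\operatorname{Ric}(Z,Z)\big]
\]
with $Z=\mathbf v^\top$. Since $\operatorname{Ric}=HA-A^2\le N$ and $|\nabla\mathbf v^\top|\le|\nabla\mathbf v|+\sqrt N|\mathbf v|$, it yields $\|\dv_\Gamma\mathbf v\|\le\|\nabla\mathbf v\|+3N\|\mathbf v\|$. As $N\le\omega\le\omega_j$, the absolute value of \eqref{bil} is at most
\[
C\omega_j\big(\|\nabla\mathbf v\|+\omega_j\|\mathbf v\|\big)\le C\omega_j\Big(\sum_k(\omega_k+\omega_j)^2|a_k|^2\Big)^{1/2}.
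\]
By duality this gives \eqref{yk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
We integrate \eqref{sr} against a weight which decays just fast enough to absorb the errors allowed by Lemma \ref{jump}.

\emph{Step 1: the weight.} Let $C_0\ge1$ be an absolute constant, to be fixed in Step 3. Put $a=\sqrt{8C_0}$ and $t_0=\omega-a$. For $t>t_0$ define
\[
\ell(t)=\min\Big\{\frac tN,\,t-t_0\Big\},\qquad
\vartheta(t)=C_0\Big(\frac1t+\frac{N^2}{t^2}+\frac2{a^2+(t-t_0)^2}\Big).
\]
If $C_1$ is large in terms of $C_0$, then $t_0\ge\omega/2$ and $\vartheta\le\frac12$. For $0<\tau\le1$ let $F=1$ on $[0,t_0]$, and let
\[
F(t)=\exp\Big(-\int_{t_0}^t\frac{N+2N\vartheta(s)+\tau}{s}\,ds\Big)\quad(t>t_0),\qquad g(t)=-\frac{F'(t)}{2t}\ge0.
\]
For $t>t_0$ we have
\begin{equation}\label{gF}
2t^2g=(N+2N\vartheta+\tau)F.
\end{equation}
Differentiating each summand of $\vartheta$ shows that $|\vartheta'|\le C\vartheta/\ell$ and $|\vartheta''|\le C\vartheta/\ell^2$. Since $\vartheta\le\frac12$, logarithmic differentiation of \eqref{gF} gives
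\begin{equation}\label{gder}
|g'|\le Cg/\ell,\qquad|g''|\le Cg/\ell^2\qquad\text{on }(t_0,\infty),
\end{equation}
with $C$ independent of $C_0$ and $\tau$.

\emph{Step 2: an inequality for pairs.} For distinct $t,t'\ge0$ let $\bar g(t,t')$ be the mean of $z\mapsto g(\sqrt z)$ over the interval between $t^2$ and $t'^2$. Set
\[
G(t,t')=g(t)\Big(1-C_2\min\Big\{1,\frac{(t-t')^2}{\ell(t)^2}\Big\}\Big)\quad\text{if }t\ge\omega,
\]
and $G(t,t')=0$ if $t<\omega$. We claim that for some absolute $C_2\ge4$, independent of $C_0$,
\begin{equation}\label{pair}
2\bar g(t,t')\ge G(t,t')+G(t',t).
\end{equation}
This is clear unless one term on the right is positive, say $G(t,t')>0$. In that case $t\ge\omega$ and $|t-t'|<\ell(t)/2$. The function $\ell$ is $1$-Lipschitz, so the interval between $t$ and $t'$ lies in $(t_0,\infty)$, and $\ell\ge\ell(t)/2$ on it. By \eqref{gder} we have $g\le Cg(t)$ on this interval, and the second derivative of $g(\sqrt z)$ at the corresponding points is $O(g(t)t^{-2}\ell(t)^{-2})$. The error bound for the trapezoidal rule gives
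\[
2\bar g(t,t')\ge g(t)+g(t')-Cg(t)\frac{(t-t')^2}{\ell(t)^2}.
\]
Since $g(t')\ge G(t',t)$, this proves \eqref{pair}.

\emph{Step 3: summation.} Multiply \eqref{sr} by $g(\sqrt z)$ and integrate over $z>0$. Since $\int_{\lambda_j}^\infty g(\sqrt z)dz=F(\omega_j)$, Tonelli's theorem and \eqref{pair} give
\[
N\sum_jm_jF(\omega_j)=2\sum_{\lambda_j\ne\lambda_k}|p_{jk}|^2\,\bar g(\omega_j,\omega_k)\ge2\sum_{j,k}|p_{jk}|^2G(\omega_j,\omega_k).
\]
All these sums converge absolutely, by \eqref{kin}, Weyl's law and the bound $F(t)\le(t_0/t)^{N+\tau}$. For $\omega_j\ge\omega$, \eqref{kin}, Lemma \ref{jump} and $m_j\ge\frac12$ give
\[
\sum_k|p_{jk}|^2G(\omega_j,\omega_k)\ge\lambda_jm_jg(\omega_j)\Big(1-\frac2{\omega_j}-\frac{C}{\ell(\omega_j)^2}\Big),
\]
where $C$ does not depend on $C_0$. We now fix $C_0=\max\{2,C\}$. Since $\omega_j-t_0\ge a$, the last bracket is at least $1-\vartheta(\omega_j)$. Moreover,
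\[
(N+2N\vartheta+\tau)(1-\vartheta)\ge N+\tau(1-\vartheta).
\]
Using \eqref{gF} and cancelling the terms $Nm_jF(\omega_j)$ with $\omega_j\ge\omega$, we arrive at
\begin{equation}\label{last}
N\cN_{\Gamma,\rho}(\omega)\ge\tau\sum_{\omega_j\ge\omega}m_j\big(1-\vartheta(\omega_j)\big)F(\omega_j).
\end{equation}

\emph{Step 4: the limit $\tau\to0$.} The leading term of the local Weyl law \cite{Ho} is $\rho(x)\sum_{\omega_j<t}u_j(x)^2\sim L_N\rho(x)^{N/2}t^N$ as $t\to\infty$, uniformly in $x$. Hence $\sum_{\omega_j<t}m_j\sim L_Nt^N\int\rho^{N/2-1}$. Since $\vartheta(t)\to0$, it follows that
\[
\lim_{\tau\to0}\tau\sum_{\omega_j\ge\omega}m_j\big(1-\vartheta(\omega_j)\big)\omega_j^{-N-\tau}=NL_N\int\rho^{N/2-1}.
\]
For $t>t_0$ we also have $F(t)\ge(t_0/t)^{N+\tau}e^{-2NI}$, where
\[
I=\int_{t_0}^\infty\frac{\vartheta(s)}s\,ds\le C\Big(\frac1\omega+\frac{N^2}{\omega^2}\Big).
\]
Finally, $t_0^N\ge\omega^Ne^{-CN/\omega}$. Letting $\tau\to0$ in \eqref{last} proves the theorem.
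\end{proof}

\section{Proof of Theorem \ref{B}}\label{s5}

Throughout this section $N$ is larger than a suitable absolute constant. By scaling we take $r=1$, so that $0\le H\le N$. We first assume that $K$ is a smooth convex body with non-empty interior and that $\bar H\ge\frac12N^{4/5}$. Put
\[
\sigma_*=\frac{N\bar H}{\log^2N}\ \ge\ n.
\]
We shall prove that for all $\sigma>0$
\begin{equation}\label{goal}
\cN(\sigma)\ge W(\sigma)\min\big\{2,\,e^{cN\bar H/\sigma}\big\}.
\end{equation}
We use the normal coordinates $(x,t)\mapsto x-t\nu(x)$, $x\in\Sigma$. Up to the cut locus their Jacobian is $\prod_i(1-t\kappa_i)\le e^{-tH(x)}$.

\emph{Step 1: the range $\sigma\le\sigma_*$.} The bound on the Jacobian gives
\[
M(\sigma)\le\int_\Sigma\frac{dS}{2\sigma+H}\le\frac{|\Sigma|}{2\sigma}\Big(1-\frac{\bar H}{2\sigma+N}\Big)\le\frac{|\Sigma|}{2\sigma}\Big(1-\frac{\log^2N}{3N}\Big).
\]
By \eqref{two2},
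\[
\cN(\sigma)\ge\frac c{N^2}\Big(1+\frac{2\log^2N}{3N}\Big)^{N/2}W(\sigma)\ge2W(\sigma).
\]
In Steps 2--5 we assume $\sigma\ge\sigma_*$, and we set
\[
\eps=\frac{\bar H}{\sigma\log^2N},\qquad\text{so that}\qquad\frac1\sigma\le\eps\le\frac1N .
\]

\emph{Step 2: reduction to the boundary.} Given a smooth function $f$ on $\Sigma$, define $u(x-t\nu(x))=f(x)(1-t)^\sigma$ for $0\le t\le1$, and $u=0$ on $K$. Since $1-t\kappa_i\ge1-t$,
\begin{align*}
\int_\Omega|\nabla u|^2&\le\int_\Sigma(|\nabla f|^2+\sigma^2f^2)\int_0^1(1-t)^{2\sigma-2}e^{-tH}dt\,dS\\
&\le\int_\Sigma\frac{|\nabla f|^2+\sigma^2f^2}{2\sigma-2+H}\,dS.
\end{align*}
We drop $H$ in the gradient term and use $2\sigma-2+H\le3\sigma$ in the other term. This gives
\begin{equation}\label{red}
(2\sigma-2)Q_\sigma(u)\le\int_\Sigma\Big[|\nabla f|^2-\Big(\sigma^2-2\sigma+\frac{\sigma H}3\Big)f^2\Big].
\end{equation}

\emph{Step 3: smoothing the curvature.} We have no bound on $\nabla H$, so Theorem \ref{weyl} does not apply yet. The function $\phi=\frac12\operatorname{dist}(\cdot,K)^2$ is of class $C^{1,1}$, with $0\le D^2\phi\le I$, and $\nabla\phi=\nu$ on $\Sigma$. Let $\delta=\eps/\sqrt n$ and $\psi=\phi*\gamma_\delta$. Then
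\begin{equation}\label{psi1}
0\le\psi-\phi\le\frac{\eps^2}2,\qquad|\nabla\psi-\nabla\phi|\le\eps,\qquad0\le D^2\psi\le I.
\end{equation}
If $\xi$ is a standard Gaussian vector and $|e|=1$, then
\[
\partial_eD^2\psi(x)=\delta^{-1}\mathbb E\big[(\xi\cdot e)D^2\phi(x+\delta\xi)\big],\qquad
\nabla\Delta\psi(x)=\delta^{-1}\mathbb E\big[D^2\phi(x+\delta\xi)\,\xi\big].
\]
Consequently
\begin{equation}\label{psi2}
\|\partial_eD^2\psi\|_{op}\le n/\eps,\qquad|\nabla\Delta\psi|\le n/\eps .
\end{equation}
The tangential divergence theorem states that
\[
\int_\Sigma\dv_\Sigma(f^2\nabla\psi)=\int_\Sigma Hf^2\,\nabla\psi\cdot\nu .
\]
On $\Sigma$ we have $\Delta\psi-1\le\dv_\Sigma\nabla\psi\le\Delta\psi$, $|\nabla\psi-\nu|\le\eps$ and $\eps H\le1$. Applying the identity to $f$ and to the constant $1$, we get
\begin{equation}\label{HV}
\int_\Sigma Hf^2\ge\int_\Sigma\big[(\Delta\psi-2)f^2-2\eps|f||\nabla f|\big],\qquad\int_\Sigma\Delta\psi\ge(\bar H-1)|\Sigma|.
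\end{equation}
Define $\rho=1+\Delta\psi/(3\sigma)$ on $\R^n$. Then $1\le\rho\le2$ and $|\nabla\rho|\le n/(\eps\sigma)$. From \eqref{red}, \eqref{HV} and $1/\sigma\le\eps$ we obtain
\begin{equation}\label{red2}
(2\sigma-2)Q_\sigma(u)\le(1+\eps)\int_\Sigma|\nabla f|^2-(1-4\eps)\sigma^2\int_\Sigma\rho f^2 .
\end{equation}

\emph{Step 4: smoothing the boundary.} Let $\Gamma=\{\psi=\frac12\}$. By \eqref{psi1}, each $y\in\Gamma$ has the form $y=x-t\nu(x)$ with $x\in\Sigma$ and $0\le t\le\eps^2$, and $|\nabla\psi(y)-\nu(x)|\le2\eps$. Along each normal segment $\psi$ is convex, at least $\frac12$ at $t=0$, and less than $\frac12$ at $t=1$. So the segment meets $\Gamma$ exactly once, and $y\mapsto x$ is a diffeomorphism of the smooth hypersurface $\Gamma$ onto $\Sigma$.

The differential of this map is the orthogonal projection of $T_y\Gamma$ onto $T_x\Sigma$, followed by $(I-t\,d\nu)^{-1}$. The two tangent spaces make an angle $O(\eps)$, so all singular values are $1+O(\eps^2)$. The Jacobian is therefore $1+O(N\eps^2)=1+O(\eps)$. Moreover $|\rho(y)-\rho(x)|\le n\eps/\sigma\le\eps$. Transplanting eigenfunctions from $\Gamma$ to $\Sigma$ and using \eqref{red2}, we find
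\begin{equation}\label{red3}
\cN(\sigma)\ge\cN_{\Gamma,\rho}(\omega),\qquad\omega=(1-C\eps)\sigma .
\end{equation}
In the same way, using \eqref{HV},
\begin{equation}\label{mean}
|\Gamma|\ge(1-C\eps)|\Sigma|,\qquad\frac1{|\Gamma|}\int_\Gamma\rho\ge1+\frac{\bar H}{3\sigma}-C\eps\ge1+\frac{\bar H}{4\sigma}.
\end{equation}

\emph{Step 5: comparing the gain with the remainder.} The second fundamental form of $\Gamma$ is the restriction of $D^2\psi/|\nabla\psi|$ to the tangent space, so its operator norm is at most $2$. Its trace is
\[
H_\Gamma=\frac{\Delta\psi-D^2\psi(\nu_\Gamma,\nu_\Gamma)}{|\nabla\psi|}.
\]
By \eqref{psi1} and \eqref{psi2}, $|\nabla H_\Gamma|\le CN/\eps$. The three pointwise hypotheses of Theorem \ref{weyl} thus hold with
\[
\beta=\frac{CN}{\eps\sigma}=\frac{CN\log^2N}{\bar H}.
\]
Since $\sigma\ge\sigma_*$ and $\bar H\ge\frac12N^{4/5}$, the quantities
\[
\frac{N\beta}{\sigma}\le\frac\beta{\eps\sigma}=\frac{CN\log^4N}{\bar H^2}
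\qquad\text{and}\qquad
\frac{N^2\beta^2}{\eps\sigma^2}\le\frac{CN^3\log^8N}{\bar H^4}
\]
tend to $0$ as $N\to\infty$, uniformly in $\Omega$ and $\sigma$. Hence Theorem \ref{weyl} applies, and its exponential factor is at least $e^{-CN\eps}$. By \eqref{red3}, \eqref{mean} and Jensen's inequality,
\[
\cN(\sigma)\ge W(\sigma)\,e^{-CN\eps}\Big(1+\frac{\bar H}{4\sigma}\Big)^{N/2-1}.
\]
Because $\bar H/\sigma=\eps\log^2N\le1$, the right-hand side is at least $W(\sigma)e^{cN\bar H/\sigma}$. This proves \eqref{goal}.

\emph{Step 6: general $K$.} Assume \eqref{hyp}, and approximate $K$ by smooth convex bodies in the Hausdorff metric. The quantities $|\Sigma|$ and $\int_\Sigma H$ are multiples of quermassintegrals, so they converge. The boundaries converge in $C^1$, because their curvatures are at most $1$. The radial maps between the domains are then bi-Lipschitz with constants tending to $1$, so each $\sigma_j$ converges. Therefore \eqref{goal} holds for $\Omega$ whenever $\sigma$ is not an eigenvalue, and by left continuity it holds for all $\sigma$. In particular $\cN(w_j)>W(w_j)=j$, which means that $\sigma_j<w_j$.\qed

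\section{Examples: parallel bodies and flat boxes}\label{s6}

\subsection{Balls and parallel bodies}
For the unit ball and an integer $l\ge1$, counting spherical harmonics gives
\[
\cN(l)=\frac{(2l+N-2)(l+N-2)!}{N!\,(l-1)!},\qquad W(l)=\frac{2l^N}{N!}.
\]
So balls satisfy \eqref{polya} exactly when $N\ge2$. For $N=2$ there is equality at every $j=l^2$.

Now let $N\ge N_0$, let $K$ be a compact convex set, and let $\Omega$ be its $r$-neighborhood. Theorem \ref{B} applies in each of the following cases.
\begin{enumerate}[i)]
\item $K$ lies in the unit ball and $2N^{-1/5}\le r\le1$. Indeed, then $R_\Omega\le2$. In high dimensions every convex subset of the unit ball is thus within Hausdorff distance $2N^{-1/5}$ of a domain satisfying \eqref{polya}.
\item $\dim K\le N-N^{4/5}$, with no restriction on $r$ or on the size and shape of $K$. Indeed, at almost every point of $\Sigma$ at least $N-\dim K$ principal curvatures equal $1/r$.
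\end{enumerate}

\subsection{Flat boxes}
Two large parallel faces interact in a way that can violate P\'olya's inequality. Separation of variables for the Steklov problem on boxes is studied in detail in \cite{GLPS}.

\begin{theorem}\label{box}
For every $N\ge1$ there is a rectangular box in $\R^{N+1}$ for which \eqref{polya} fails.
\end{theorem}

\begin{proof}
Let $\Omega=(-T,T)^N\times(-a,a)$ with $T>a>1$. The number $\cN(1)$ counts the negative eigenvalues of the Robin Laplacian with form $Q_1$. The eigenvalues of this operator are sums of one-dimensional Robin eigenvalues. On $(-a,a)$ exactly two of these are negative, namely $-\xi_\pm^2$, where
\[
\xi_+=\coth(a\xi_+),\qquad\xi_-=\tanh(a\xi_-),\qquad \xi_\pm>0.
\]
Put $q=e^{-2a}$. As $a\to\infty$ we have $\xi_\pm=1\pm2e^{-2a\xi_\pm}+O(q^2)$, and one iteration gives $\xi_\pm=1\pm2q-8aq^2+O(q^2)$. Hence, with an implied constant depending only on $N$,
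\[
\xi_+^N+\xi_-^N=2-16Naq^2+O(q^2).
\]
Fix $a$ so large that this is less than $2$.

On $(-T,T)$ the first two Robin eigenvalues are bounded below uniformly in $T$. For $k\ge1$, the $(k+2)$-th is at least the $k$-th Dirichlet eigenvalue $(\pi k/2T)^2$. Only $O(T^{N-1})$ negative sums involve one of the first two eigenvalues of a long side. The remaining ones are bounded in number by counting lattice points in the positive orthant. We obtain
\[
\cN(1)\le L_N(2T)^N(\xi_+^N+\xi_-^N)+O(T^{N-1}),
\]
whereas $W(1)\ge2L_N(2T)^N$. For large $T$, the index $j=\cN(1)$ therefore satisfies $w_j<1\le\sigma_j$.
\end{proof}

\end{document}
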